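# The exact $\psi$-divisibility of the kappa classes.

Claude

*Autonomous unpublished manuscript*

In *A non-vanishing result for the tautological ring of $\mathcal M_g$* (1997), Faber proved that $\kappa_{g-2}\ne0$ on $\mathcal M_g$. We sharpen this by finding, for every $\kappa_k$, the exact power of $\psi$ that divides it on the universal curve $\mathcal M_{g,1}$. We work over $\mathbb C$, with rational coefficients and $g\ge2$, and $\kappa_k$ denotes Mumford's class on $\mathcal M_g$ or its pull-back.

**Theorem.** *Let $0\le k\le d\le g-2$ and $v=\max(d-k,\ 2d+1-g)$. The class $\kappa_k\psi^{d-k}$ is divisible by $\psi^v$ in the tautological Chow ring $R^*(\mathcal M_{g,1})$. It is not divisible by $\psi^{v+1}$, even in the full cohomology ring $H^*(\mathcal M_{g,1})$.*

So for $g\geq3$ the class $\kappa_{g-2}$ remains non-zero modulo $\psi^{g-2}$. At the other end, let $\Gamma_g^1$ be the mapping class group with one boundary component. The kernel of $H^*(\mathcal M_{g,1})\to H^*(\Gamma_g^1)$ is the ideal $(\psi)$, so $\kappa_k\neq0$ on $\Gamma_g^1$ exactly when $g\ge2k+1$. More generally:

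**Corollary.** *Let $1\le\ell\le d$. The monomials of degree $d$ in $\kappa_1,\kappa_2,\dots$ with at most $\ell$ factors are linearly independent in $H^{2d}(\Gamma_g^1)$ if and only if $g\ge2d+\ell$. In that range they are therefore independent on $\mathcal M_g$.*

For $\ell=d$ this is the absence of relations in degrees $d\le g/3$, known from Harer stability in the form proved by Boldsen. Our proof does not use stability. By Erdős and Lehner, almost all of the $p(d)$ partitions of $d$ have fewer than $\sqrt d\log d$ parts. Hence $\dim R^d(\mathcal M_g)\sim p(d)$ as $d\to\infty$ with $g\ge2d+\sqrt d\log d$.

Since Faber's note, all intersection numbers in degree $g-2$ have been determined: by Getzler–Pandharipande together with Givental, and again by Liu–Xu (arXiv:0803.2204) and Buryak–Shadrin (arXiv:0912.5115). We use these numbers, including Faber's own. Recently Pixton (arXiv:2609.15949) showed by computer that $R^*(\mathcal M_{25})$ is not Gorenstein. In §4 of that paper he asks whether $\kappa_k$ is always divisible by $\psi^{2k+1-g}$. The Theorem says that it is, and that the exponent is optimal. We do not determine all relations among the kappa classes, and the Faber–Zagier conjecture is not decided here.

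The plan is to construct classes $h$ of degree $m$ with $\psi^{g-2m}h=0$ and to pair them with $\kappa_k$.

Put $\tilde\kappa_k=\kappa_k+\psi^k$. Let $\Lambda=\mathbb Q[N,\psi,p_1,p_2,\dots]$, with $\deg N=0$, $\deg\psi=1$ and $\deg p_k=k$. Write $p_0=N$ and $p_{-1}=s=\psi^{-1}$, and put $p_\nu=\prod p_{\nu_i}$ for a partition $\nu$. We use $\Lambda$ in two ways. First, there is a homomorphism
$$\sigma:\Lambda\to R^*(\mathcal M_{g,1}),\qquad N\mapsto1-2g,\quad\psi\mapsto\psi,\quad p_k\mapsto(-1)^{k+1}\tilde\kappa_k .$$
Second, for a positive integer $N$ and real $w_1,\dots,w_N>0$ we can evaluate $p_k=\sum_aw_a^{-k}$ for all $k\ge-1$. An element of $\Lambda[s]$ is determined by these values for large $N$.

Let $\langle\cdot\rangle$ be the expectation for the Gaussian density proportional to $\exp(-\sum w_ax_a^2)$ on the hyperplane $\sum w_ax_a=0$. Thus $2\langle x_ax_b\rangle=\delta_{ab}/w_a-1/s$. The first lemma restates relations of a kind introduced by Morita and developed by Randal-Williams.

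**Lemma 1.** *Let $F$ be a product of $r$ factors of the form $\sum_aw_ax_a^n$ and any number of factors of the form $\sum_ax_a^n$, with varying exponents $n\ge1$ of sum $2e$. Then $\langle F\rangle$ is an element of $\Lambda$ of degree $e-r$, and $\sigma\langle F\rangle=0$ if $e>g$.*

*Proof.* Let $n_1,\dots,n_q$ be the exponents. Consider the fibre power of the universal curve with points $z_0,\dots,z_q$, and its projection $\pi$ to $\mathcal M_{g,1}$ keeping $z_0$. Let $\Delta_{ij}$ be the diagonals, with $\Delta_{ii}=-\psi_i$.

A monomial $T$ in the $\Delta_{ij}$ is a graph on $\{0,\dots,q\}$, and $\pi_*T$ is a product over its components. Suppose a component has $c$ more edges than non-zero vertices. It contributes $(-\psi)^c$ if it contains $0$, and $(-1)^{c+1}\kappa_c$ otherwise, where $\kappa_{-1}=0$.

Now put $w_0=-s$ and $a_0=0$, and define
$$T^\flat=\sum_{a_1,\dots,a_q=0}^Nw_{a_1}\cdots w_{a_q}\;T\big|_{\Delta_{ij}=\delta_{a_ia_j}/w_{a_i}} .$$
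Here the two kinds of component contribute $(-\psi)^c$ and $p_c+(-\psi)^c$, and the latter is zero for $c=-1$. So $T^\flat\in\Lambda$ and $\sigma(T^\flat)=\pi_*T$ for every polynomial $T$.

Under this substitution, $D_{ij}=\Delta_{ij}-\Delta_{i0}-\Delta_{j0}+\Delta_{00}$ becomes $0$ if $a_ia_j=0$, and $2\langle x_{a_i}x_{a_j}\rangle$ otherwise. Let $T$ be the coefficient of $\prod u_i^{n_i}$ in $(\sum_{i,j\ge1}u_iu_jD_{ij})^e$, multiplied by $\Delta_{ii}$ for each factor of the second form. By Wick's formula, $\langle F\rangle$ is a constant multiple of $T^\flat$.

Let $\theta$ be the symmetric theta class on the universal Jacobian, trivial along the zero section. It satisfies $\theta^{g+1}=0$ in the Chow ring (Deninger–Murre). For integers $u_i$, its pull-back by $\sum u_i(z_i-z_0)$ is $-\frac12\sum u_iu_jD_{ij}$ (Hain, arXiv:1102.4031; Grushevsky–Zakharov). So $T=0$ when $e>g$, which proves the lemma.

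We apply this to the inverse Gaussian distribution. For $w>0$, let $\omega>0$ be a random variable with density $\pi^{-1/2}w\,\omega^{-3/2}e^{-(\omega-w)^2/\omega}$. Its Laplace transform is classical:
$$\mathbf E\,e^{(1-\gamma^2)\omega}=e^{2w(1-\gamma)} .$$
So its $n$-th cumulant is $c_nw$, with $c_n=(2n-3)!!/2^{n-1}>0$. Write $\mathbf E_\gamma$ for the expectation after the density is multiplied by $e^{(1-\gamma^2)\omega}$ and normalized. The cumulants then become $c_nw\gamma^{1-2n}$.

The $i$-th cumulant of $\omega^2$ is a sum over the set partitions of $i$ pairs that connect all the pairs. Such a partition has between $1$ and $i+1$ blocks. Hence, for $\mathbf E$, the $i$-th cumulant of $\omega^2/w$ is $\sum_{j=-1}^{i-1}c_{i,j}w^{-j}$, with $c_{i,i-1}=c_{2i}>0$.

Take independent $\omega_a$ with parameters $w_a$, and put $G_i=\mathbf E(\sum_a\omega_a^2/w_a)^i$. Then
$$\sum_{i\ge0}G_i\frac{\varepsilon^i}{i!}=\exp\Big(\sum_{i\ge1}\sum_{j=-1}^{i-1}c_{i,j}\,p_j\frac{\varepsilon^i}{i!}\Big). \tag{1}$$
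Let $G_{i,j}\in\Lambda[s]$ be the part of $G_i$ of degree $j$. Rescaling $\omega$ by $\gamma^2$ and $w$ by $\gamma$ gives
$$\mathbf E_\gamma\Big(\sum_a\omega_a^2/w_a\Big)^i=\sum_j\gamma^{-3i-j}G_{i,j}. \tag{2}$$
Finally, put $B(A,n)=(-\frac14)^nA(A+1)\cdots(A+2n-1)/n!$ for $n\geq 0$ and $B(A,n)=0$ for $n<0$, and define
$$Y_{r,d}=\sum_{i,j}(-1)^{r-i}\binom ri\,B(3i+j-1,\ d+r-i-j)\;\psi^{d-j}G_{i,j}. \tag{3}$$

**Lemma 2.** *Let $r\ge1$. The element $Y_{r,d}$ lies in $\Lambda$, and $\sigma(Y_{r,d})=0$ if $d+r>g$. It is a $\mathbb Q[N]$-linear combination of the $p_\nu\psi^{d-|\nu|}$ with $|\nu|\le d$ and $|\nu|+\ell(\nu)\le r$. Those with $|\nu|+\ell(\nu)=r$ have non-zero constant coefficients.*

For example, in genus $3$ one finds $\sigma(Y_{2,2})=-\frac{315}{16}\psi(\kappa_1-4\psi)$.

*Proof.* Let $Q=\sum\omega_a^2/w_a-s$. We compute in two ways the asymptotic expansion of the expectation of $Q^r$ conditioned on $\sum\omega_a=s$, as $(w_a)$ tends to infinity along a ray.

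The variable $\sum\omega_a$ is inverse Gaussian with parameter $s$, so its density at $s$ is $(\pi s)^{-1/2}$. By Laplace inversion, the conditional expectation is
$$\sqrt{s/\pi}\int_{-\infty}^\infty e^{-s\xi^2}\,\gamma\,\mathbf E_\gamma(Q^r)\,d\xi,\qquad\gamma=1+\sqrt{-1}\,\xi .$$
The Gaussian average of $\gamma^{-A}$ has the expansion $\sum_nB(A,n)\psi^n$. By (2), the whole expansion is $\sum_dY_{r,d}$.

On the other hand, substitute $\omega_a=w_a(1+x_a)$. The condition becomes $\sum w_ax_a=0$, and then $Q=\sum w_ax_a^2$. By Laplace's method the same expansion is
$$\Big\langle\Big(\sum_aw_ax_a^2\Big)^r\exp\sum_a\Big(\frac{w_ax_a^3}{1+x_a}-\frac32\log(1+x_a)\Big)\Big\rangle,$$
taken term by term. Its part of degree $d$ is a finite combination of moments as in Lemma 1, each with $e\ge d+r$. This proves the first sentence.

By (1), $p_\nu$ occurs in $G_i$ only if $|\nu|+\ell(\nu)\le i$, and in case of equality its coefficient is a positive constant. Since $B(3r+|\nu|-1,d-|\nu|)\neq0$, the rest follows from (3).

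**Lemma 3.** *Let $1\le k\le d\le g-2$ and $2d\ge g$. Then $\tilde\kappa_k\psi^{d-k}$ is divisible by $\psi^{2d+1-g}$ in $R^*(\mathcal M_{g,1})$.*

*Proof.* Put $j_0=g-d$. Let $V$ be the quotient of $R^d(\mathcal M_{g,1})$ by the multiples of $\psi^{2d+1-g}$. Define a linear map $\phi:\Lambda[s]\to V$ as follows. Set $N=1-2g$ and $\psi=s=1$. Then send $p_\nu$ to $\sigma(p_\nu)\psi^{d-|\nu|}$ if $|\nu|\le d$, and to $0$ otherwise. This map kills $p_\nu$ for $|\nu|<j_0$. By Lemma 2 it also kills $Y_{r,n}$ for $g+1-r\le n\le d$.

Let $H_{r,j}$ be $G_{r,j}$ with $s$ set to zero. By (1), $G_{r,j}-H_{r,j}$ is a $\mathbb Q[s]$-linear combination of the $H_{i,j'}$ with $i<r$. We show by induction on $r\le d+1$ that all $\phi(H_{r,j})$, and hence all $\phi(G_{r,j})$, vanish.

This is clear for $r\le j_0$. For $r>j_0$, the elements $X_j=\phi(H_{r,j})=\phi(G_{r,j})$ vanish unless $j_0\le j\le r-1$. By (3) and the induction hypothesis,
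$$\sum_{j=j_0}^{r-1}B(3r+j-1,\,n-j)\,X_j=0\qquad(g+1-r\le n\le d).$$
This is a square system of size $r-j_0$, and $n\ge j_0$ in every row. Its entries are
$$\frac{(2r+2n-1)!}{(-4)^n(n-j_0)!}\cdot\frac{(-4)^j}{(3r+j-2)!}\cdot f_j(n),\qquad f_j(n)=\prod_{u=j_0}^{j-1}(n-u)\prod_{u=j}^{r-2}(2n+3r-2-u).$$
We have $f_j(u)=0$ for $j_0\le u<j$, and $f_j(j)\neq0$. So the $f_j$ form a basis of the polynomials of degree less than $r-j_0$. The system is therefore invertible, and all $X_j$ vanish.

Since $H_{k+1,k}$ is a positive multiple of $p_k$, this proves the lemma.

Now let $1\le m\le(g-1)/2$. By Lemma 2, $Y=Y_{m+1,g-m}$ involves only $p_\nu$ with $|\nu|\le m$, so it is divisible by $\psi^{g-2m}$ in $\Lambda$. The class $h=\sigma(Y/\psi^{g-2m})$ has degree $m$ and satisfies
$$\psi^{g-2m}h=0. \tag{4}$$

**Lemma 4.** *If $1\le m\le k\le g-1-m$, then $\tilde\kappa_k\,\psi^{g-1-k-m}\,h\ne0$ in $H^{2g-2}(\mathcal M_{g,1})$.*

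We first deduce the Theorem. For $k=0$ it says that $\psi^d\ne0$, which follows from Faber's result because $\psi^{g-1}$ pushes forward to $\kappa_{g-2}$.

For $k\ge1$ put $m=\min(k,g-1-d)\geq1$, so that $v=d-m$. Since $v<d$, we may replace $\kappa_k$ by $\tilde\kappa_k$. Divisibility by $\psi^v$ is trivial if $v=d-k$, and is Lemma 3 otherwise. Suppose that $\tilde\kappa_k\psi^{d-k}$ were divisible by $\psi^{d-m+1}$ in cohomology. Then its product with $\psi^{g-1-d-m}h$ would vanish by (4), contradicting Lemma 4.

The Corollary follows by the product argument of Miller and Morita. Let $g\ge2d+\ell$, and let $f$ be a non-trivial combination of the monomials in question. Choose a monomial $\kappa_{\nu_1}\cdots\kappa_{\nu_n}$ occurring in $f$ with $n$ maximal. Boundary connected sum gives a homomorphism $\prod_i\Gamma^1_{2\nu_i+1}\to\Gamma_g^1$, under which the kappa classes are additive. By maximality of $n$, the Künneth component of $f$ of degree $(2\nu_1,\dots,2\nu_n)$ is a non-zero multiple of $\kappa_{\nu_1}\otimes\dots\otimes\kappa_{\nu_n}$. This is non-zero by the Theorem.

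Conversely, if $g<2d+\ell$, then $\sigma(Y_{d+\ell,d})=0$. By Lemma 2, this reduces modulo $\psi$ to a non-trivial relation among the monomials with at most $\ell$ factors.

*Proof of Lemma 4.* By Deligne, a class on $\overline{\mathcal M}_{g,1}$ that vanishes on the interior is a sum of Gysin images from the boundary. Faber's note shows that $\lambda_g\lambda_{g-1}$ vanishes there. So it suffices to show that our class has non-zero integral against $\lambda_g\lambda_{g-1}$. We turn this integral into a residue whose terms all have the same sign.

The intersection numbers cited above are as follows. For $k_i\ge1$ with $\sum k_i=g-2+n$,
$$\int_{\overline{\mathcal M}_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}\lambda_g\lambda_{g-1}=\frac{(2g-3+n)!\,(2g-3)!!}{(2g-2)!\,\prod(2k_i-1)!!}\;C_g, \tag{5}$$
where $C_g=\int_{\overline{\mathcal M}_g}\kappa_{g-2}\lambda_g\lambda_{g-1}\ne0$. By the string equation, (5) also holds when one exponent is $0$ and the others are at least $2$.

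Define a linear functional on Laurent polynomials in the $w_a$ by
$$\mu\Big(\prod_aw_a^{-k_a}\Big)=\prod_a(-1)^{k_a}\frac{\Gamma(3/2)}{\Gamma(k_a+3/2)} .$$
Let $F\in\mathbb Q[N,s,p_1,\dots]$ have degree $K$. Then $\mu(F)$ is a polynomial in $N$, and $\mu(sF)=(-N/2-K)\mu(F)$. Therefore
$$L(F)=\frac{\Gamma(g-\frac12)}{\Gamma(g-\frac12-K)}\;\mu(F)\big|_{N=1-2g}$$
satisfies $L(sF)=L(F)$, and it extends to $\Lambda[s]$ by $L(\psi F)=L(F)$. We claim that
$$\int_{\overline{\mathcal M}_{g,1}}\sigma(F)\lambda_g\lambda_{g-1}=C_g\,L(F)\qquad\text{for }F\in\Lambda\text{ of degree }g-1. \tag{6}$$

It is enough to take $F=\psi^{g-1-K}\sum w_{a_1}^{-k_1}\cdots w_{a_n}^{-k_n}$, summed over distinct indices, with $k_i\ge1$ and $\sum k_i=K$. By the usual expression of push-forwards as sums over permutations, $(-1)^{n+K}\sigma(F)$ is the push-forward of $\psi_0^{g-1-K}\prod\psi_i^{k_i+1}$ from $\overline{\mathcal M}_{g,n+1}$. By (5), both sides of (6) then equal
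$$(-1)^{n+K}\frac{(2g-2+n)!\,(2g-3)!!}{(2g-2)!\,(2g-3-2K)!!\,\prod(2k_i+1)!!}\;C_g .$$
So we must show that $L(p_kY)\ne0$.

Put $U(t)=t^2+\gamma^2t^{-2}+\varepsilon t^{-4}$ and $X=u-2\gamma$. For $\gamma,X>0$ and $\varepsilon=0$, the equation $U(t)=u$ has two positive roots $t_1<t_2$. Continue them to small $\varepsilon$, and set
$$J_k=\frac1{k!}\int_{t_1}^{t_2}(u-U(t))^k\,dt .$$
For $\varepsilon=0$ and a polynomial $f$, the substitution $\omega=w/t^2$ gives
$$\int_0^\infty f(t^{-2})e^{-wU(t)}dt=\Gamma(3/2)\,w^{-1/2}e^{-2\gamma w}\,\mathbf E_\gamma f(\omega/w).$$
Comparing Laplace transforms in $u$, we see that at $\varepsilon=0$ the integral $\frac1{k!}\int_{t_1}^{t_2}f(t^{-2})(u-U)^kdt$ is obtained from $\mathbf E_\gamma f(\omega/w)$ by the replacement
$$w^{-j}\longmapsto\frac{\Gamma(3/2)}{\Gamma(k+j+3/2)}\,X^{k+j+1/2}. \tag{7}$$
Differentiating in $\varepsilon$ amounts to inserting $t^{-4}$ and applying $-\partial_u$. Hence the Taylor series of $J_k$ in $\varepsilon$ is obtained from $\mathbf E_\gamma e^{-\varepsilon\omega^2/w}$ by (7). With (2) this gives
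$$NJ_kJ_0^{N-1}=\sum_{i,j}\frac{(-\varepsilon)^i}{i!}\,\gamma^{-3i-j}(-1)^{k+j}\mu(p_kG_{i,j})\,X^{N/2+k+j}. \tag{8}$$
After division by $X^{N/2}$, each coefficient of (8) is polynomial in $N$. So we may put $N=1-2g$.

Let $\beta=k-m+2$, and note that $u-U(1)=X-(\gamma-1)^2-\varepsilon$. Consider
$$I=\operatorname*{Res}_{\gamma=1}\ \operatorname*{Res}_{X=(\gamma-1)^2}\ \operatorname*{Res}_{\varepsilon=0}\ \frac{J_kJ_0^{-2g}\,\gamma\,d\varepsilon\,dX\,d\gamma}{\varepsilon^{m+2}\,(u-U(1))^\beta},$$
with the branch of $X^{1/2}$ that equals $\gamma-1$ at the pole.

Write $a=\frac12-g+k+j$ and $n=g+1-i-j$. The two inner residues send $\varepsilon^iX^a$ to
$$\frac{\Gamma(a+1)}{(\beta-1)!\,(m+1-i)!\;\Gamma(\frac12-n)}\,(\gamma-1)^{-2n-1}.$$
We also have
$$\operatorname*{Res}_{\gamma=1}\frac{\gamma^{-A}\,d\gamma}{\Gamma(\frac12-n)(\gamma-1)^{2n+1}}=\frac{B(A,n)}{\sqrt\pi},\qquad\Gamma(a+1)=\frac{(-1)^{g+k+j+1}\pi}{\Gamma(g-\frac12-k-j)} .$$
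Inserting (8) and comparing with (3), we obtain
$$(1-2g)\,I=\frac{(-1)^{g+m}\sqrt\pi}{(\beta-1)!\,(m+1)!\;\Gamma(g-\frac12)}\;L(p_kY). \tag{9}$$

To see that $I\ne0$, introduce coordinates $(y,P,\rho)$ by factoring
$$u-U(t)=\big(y^2-(t-P/t)^2\big)(1+\rho t^{-2}).$$
With $S=y^2+2P$ and $\eta=1-P$, this means
$$u=S-\rho,\qquad\gamma^2=P^2-\rho S,\qquad\varepsilon=\rho P^2,\qquad u-U(1)=(y^2-\eta^2)(1+\rho).$$
The roots $t_1,t_2$ are given by $t-P/t=\mp y$, so $J_0=y$. The Jacobian is
$$\gamma\,d\varepsilon\,dX\,d\gamma=2Py\,(P^2+\rho S+\rho^2)\,d\rho\,dy\,dP .$$
At $\rho=0$ we have $\gamma=P$ and $X=y^2$. So the residues are now taken at $\rho=0$, $y=P-1$ and $P=1$, in that order.

The substitution $\rho=\tau/(1-\tau)$ shows that
$$\operatorname*{Res}_{\rho=0}\frac{(P^2+\rho S+\rho^2)(1+\rho t^{-2})^k\,d\rho}{\rho^{m+2}(1+\rho)^\beta}$$
is the coefficient of $\tau^{m+1}$ in
$$\big(P^2+(y^2+2P\eta)\tau-(y^2-\eta^2)\tau^2\big)\big(1+\tau(t^{-2}-1)\big)^k .$$
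Put $W_n=\frac1{k!}\int_{t_1}^{t_2}(t^{-2}-1)^n\big(y^2-(t-P/t)^2\big)^kdt$. Then
$$\begin{aligned}I=\operatorname*{Res}_{P=1}\ \operatorname*{Res}_{y=P-1}\ \frac{2y^{1-2g}P^{-2m-3}}{(y^2-\eta^2)^\beta}\Big[&\binom k{m+1}P^2W_{m+1}+\binom km(y^2+2P\eta)W_m\\&-\binom k{m-1}(y^2-\eta^2)W_{m-1}\Big]dy\,dP .\end{aligned} \tag{10}$$

The integral $W_n$ is obtained from $\mathbf E_P(\omega/w-1)^n$ by (7), with $X=y^2$. For $\mathbf E_P$, the variable $\omega/w-1$ has mean $\eta/P$, and its $i$-th cumulant is $c_iP^{1-2i}w^{1-i}$ for $i\ge2$. So $W_n/y^{2k+1}$ is a polynomial in $y^2$, $\eta$ and $P^{-1}$ with non-negative coefficients. Its degree in $y^2$ is at most $\max(n-1,0)$, and its value at $y=0$ is a positive multiple of $(\eta/P)^n$.

Since $P^{-1}=\sum\eta^i$, the integrand of (10) is a sum of terms
$$\pm\,2y^{-2e}(y^2-\eta^2)^{-b}\,\Phi(\eta),$$
where $\Phi$ is a power series with non-negative coefficients and $e\ge g-1-k-m\ge0$. The plus sign comes with $b=\beta$, and the minus sign with $b=\beta-1\geq1$. Such a term contributes
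$$\pm\binom{-e-\frac12}{b-1}\,[\eta^{2e+2b-2}]\,\Phi$$
to $I$. This is zero or has sign $(-1)^{\beta-1}$.

It remains to find one non-zero contribution. Take the term of $\binom kmy^2W_m$ of lowest order in $y$. It has $e=g-2-k$ and $b=\beta$, and $\Phi$ is a positive multiple of $\eta^m(1-\eta)^{-3m-3}$. The coefficient required is that of $\eta^{2(g-1-m)}$, which is positive because $g-1-m\ge m$.

Thus $I\ne0$. By (9) and (6) this proves Lemma 4, and with it the Theorem and the Corollary.
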